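\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\val}{val}
\newcommand{\oo}{\mathfrak o}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\unif}{\varpi}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\Pbar}{\overline P}
\newcommand{\Nbar}{\overline N}
\newcommand{\sm}{\Mod^{\mathrm{sm}}_{G,\zeta}(A)}
\newcommand{\ladm}{\Mod^{\mathrm{l.adm}}_{G,\zeta}(A)}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
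\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\title{On admissible quotients of finitely presented representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\parindent0mm
\parskip5pt

Fix a finite extension $F$ of $\Qp$, with valuation ring $\oo$ and uniformizer $\unif$. Let $G$ be the group of $F$-points of a split connected reductive group which is not a torus, and let $Z$ be its centre. Fix a finite local $\Z_p$-algebra $A$ and a smooth character $\zeta:Z\to A^\times$. We write $\sm$ for the category of smooth representations of $G$ on $A$-modules with central character $\zeta$. \emph{All $\Ext$-groups are formed in this category.} A representation is \emph{admissible} if its invariants under each open subgroup are finite, and \emph{locally admissible} if it is a union of admissible subrepresentations. The locally admissible objects form an abelian category $\ladm$ with enough injectives \cite{em1,em2,ep}.

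We call $Y$ \emph{finitely presented} if it is the quotient, by a finitely generated subrepresentation, of a finite direct sum of representations $\cInd_{UZ}^G\zeta$. Here $U$ is compact open and $\zeta$ is trivial on $U\cap Z$. The kernel of any surjection onto $Y$ from a finitely generated representation is then finitely generated.

Emerton conjectured that the higher ordinary parts $H^i\Ord_P$, $i\ge1$, are effaceable on locally admissible representations \cite[Conj.~3.7.2]{em2}. Emerton and Pa\v{s}k\={u}nas \cite{ep} proved this for $\GL_2(F)$. They showed that $\Ext^1(Y,J)=0$ when $J$ is injective in $\ladm$ and $Y$ is compactly induced from a finite representation of $\GL_2(\oo)Z$. Their tool was the construction of \cite{coeff,bp}, which completes a compatible system of representations of parahoric subgroups (a \emph{diagram}) to an admissible representation. They closed their paper with the expectation that their form of this construction has an analogue for other groups.

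Since then, Hoff, Meier and Spie{\ss} \cite{hms} have proved a variant of the conjecture, with derived functors taken among all smooth representations. Admissible supersingular representations of general groups have been constructed by global means \cite{hkv}. It is also known that irreducible representations need not be admissible \cite{le,gls,ls}. This last phenomenon occurs already for $\GL_2(F)$, so it is no obstruction to completing diagrams.

We show that in higher rank there is an obstruction.

\begin{thm}\label{A}
Suppose that $F\ne\Qp$ and $\zeta=1$. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ has semisimple rank one;
\item[(ii)] every non-zero vector of a finitely presented representation has non-zero image in some admissible quotient;
\item[(iii)] for every finitely presented $Y$, the functors $\Ext^i(Y,-)$, $i\ge1$, are effaceable on $\ladm$.
\end{itemize}
\end{thm}

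That (i) implies (ii) and (iii) holds for all $F$ and $\zeta$, and is proved by the method of \cite{bp,ep}. The new point is the converse. It shows that for $\GL_3(F)$ there is a finite diagram which lies in a smooth representation but in no admissible one (Corollary~\ref{diagrams}). From $\GL_4(F)$ onwards much more is true.

\begin{thm}\label{B}
Suppose that $F\ne\Qp$, that $\zeta=1$, and that $G$ has semisimple rank at least three. Then $G$ has a non-zero finitely presented representation with no non-zero admissible quotient.
\end{thm}

Thus finitely many linear relations on a vector can be satisfied in a smooth representation and yet force every representation in which they hold to be non-admissible. In rank one this never happens. In fact we attach to any finitely presented algebra $\cB$ a finitely presented representation which is non-zero exactly when $\cB$ is, and which has a non-zero admissible quotient exactly when $\cB$ has a non-zero finite-dimensional module (Theorem~\ref{universal}). In particular, it is undecidable whether a finite presentation defines the zero representation.

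These results do not settle Emerton's conjecture in higher rank. Nor do they decide whether every admissible representation embeds in an admissible one that is injective over a compact open subgroup. They show that neither statement can be obtained, as it is for $\GL_2(F)$, from a general procedure for completing diagrams.

The key step is Theorem~\ref{free}. It produces elements of the group algebra of $\SL_2(F)$ which can act as arbitrarily prescribed operators on a space of vectors of level one. Its only non-formal input is the theorem of Schraen and Wu that supersingular representations of $\GL_2(F)$ are not finitely presented. The idea of tensoring a diagram with a space carrying operators comes from Le \cite{le}. The relations used for Theorem~\ref{B} are a linear form of Mihailova's construction \cite{mi} in a product of two free groups. Those used for Theorem~\ref{A} are in the spirit of the groups of Baumslag and Solitar \cite{bs}.

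\section{Diagrams}

In this section $\Gamma$ is a $p$-adic analytic group and $Z$ is a closed central subgroup, which acts on all representations through $\zeta$. We assume that $\Gamma=\Gamma_0*_{\Gamma_{01}}\Gamma_1$ is an amalgam of open subgroups which contain $Z$ and are compact modulo $Z$. A group $G$ of semisimple rank one has this form, because it acts on its tree, or on the barycentric subdivision, with a segment as fundamental domain \cite[I.4.1, II.1.4]{trees}.

\begin{df}
A \emph{diagram} $D$ consists of smooth representations $D_0$, $D_1$, $D_{01}$ of $\Gamma_0$, $\Gamma_1$, $\Gamma_{01}$, together with $\Gamma_{01}$-equivariant \emph{injections} $D_{01}\hookrightarrow D_i$. A \emph{realization} of $D$ in a $\Gamma$-representation $X$ is a pair of $\Gamma_i$-equivariant maps $D_i\to X$ which agree on $D_{01}$. The universal realization is the cokernel $H_0(D)$ of
$$\partial:\cInd_{\Gamma_{01}}^\Gamma D_{01}\longrightarrow \cInd_{\Gamma_0}^\Gamma D_0\oplus\cInd_{\Gamma_1}^\Gamma D_1 .$$
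\end{df}

The following standard lemma holds over any coefficient ring.

\begin{lemma}\label{tree}
The maps $\partial$ and $D_i\to H_0(D)$ are injective. The functor $H_0$ is exact on short exact sequences of diagrams.
\end{lemma}
\begin{proof}
We may view $\partial$ as the boundary map of a coefficient system on the tree of the amalgam. The support of a non-zero $1$-chain is a finite forest, and so has at least two end vertices. Since $D_{01}\to D_i$ is injective, the boundary of the chain is non-zero at each of them. This gives both injectivity statements. Exactness follows from the snake lemma.
\end{proof}

The next result is a version of the construction in \cite[\S9]{bp} and \cite{ep}.

\begin{prop}\label{complete}
If $D_0$ and $D_1$ are admissible, then $D$ has a realization by injective maps in an admissible representation of $\Gamma$.
\end{prop}
\begin{proof}
Let $A^\vee$ be the Pontryagin dual of $A$, with $Z$ acting through $\zeta$. For $j\in\{0,1,01\}$ put $R_j:=\Ind_Z^{\Gamma_j}A^\vee$. This representation is admissible. It is also injective, since $\Hom_{\Gamma_j}(-,R_j)=\Hom_A(-,A^\vee)$.

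Let $U\subset\Gamma_{01}$ be an open pro-$p$ subgroup. For large $r$ there is an $A$-linear map $D_i\to(A^\vee)^r$ which is injective on the finite module $D_i^U$. The kernel of the corresponding map $D_i\to R_i^r$ has no non-zero $U$-invariants, and so is zero. Put $d_i:=[\Gamma_i:\Gamma_{01}]$. We obtain embeddings
$$D_0\hookrightarrow\Omega_0:=R_0^{rd_1},\qquad D_1\hookrightarrow\Omega_1:=R_1^{rd_0},$$
and both $\Omega_i$ restrict to $R_{01}^{rd_0d_1}$ on $\Gamma_{01}$.

Write $\Omega_i|_{\Gamma_{01}}=E_i\oplus C_i$, where $E_i$ is an injective envelope of $D_{01}$. There is an isomorphism $E_0\cong E_1$ which is the identity on $D_{01}$. All the socles involved have finite length, so $C_0$ and $C_1$ have isomorphic socles. Each is an injective envelope of its socle, and hence $C_0\cong C_1$. We thus get a $\Gamma_{01}$-equivariant isomorphism $\Omega_0\cong\Omega_1$ which is the identity on $D_{01}$. Under this identification the actions of $\Gamma_0$ and $\Gamma_1$ define an action of the amalgam.
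\end{proof}

\begin{lemma}\label{freeze}
Let $H$ be a group generated by subgroups $H_\tau$. Let $e$ be a vector in a representation $X$ of $H$, and let $c\in A[H]$. There is a finite set $\Sigma\subset X$, containing $e$ and $ce$, with the following property. If $D_\tau\supset\Sigma$ are $H_\tau$-stable submodules of $X$, and $f_\tau:D_\tau\to X'$ are $H_\tau$-equivariant maps to a representation of $H$ with a common restriction $f$ to $\Sigma$, then $f(ce)=cf(e)$.
\end{lemma}
\begin{proof}
Write each $g$ in the support of $c$ as $h_1\cdots h_l$, with every $h_s$ in some $H_\tau$. Let $\Sigma$ consist of $e$, $ce$ and all the vectors $h_s\cdots h_le$. Descending induction on $s$ gives $f(ge)=gf(e)$, and the claim follows by linearity.
\end{proof}

\begin{thm}\label{residual}
Let $0\to V\to E\to Y\to0$ be an exact sequence of smooth representations of $\Gamma$, with $V$ admissible and $Y$ finitely presented. Let $W\subset E$ be a finite $A$-submodule. Then there is a map from $E$ to an admissible representation which is injective on $V+W$.
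\end{thm}
\begin{proof}
Choose $e_1,\dots,e_m\in E$ whose $A$-span contains $W$ and whose images generate $Y$. Choose a compact open subgroup $U\subset\Gamma_{01}$ which fixes them, with $\zeta$ trivial on $U\cap Z$. The kernel of $(\cInd_{UZ}^\Gamma\zeta)^m\to Y$ is generated by finitely many relations $(c_{j1},\dots,c_{jm})$, with $c_{ji}\in A[\Gamma]$. Put $v_j:=\sum_ic_{ji}e_i\in V$. To give a map $E\to X$ is then to give a map $f:V\to X$ and vectors $x_i\in X^U$ such that $\sum_ic_{ji}x_i=f(v_j)$ for all $j$.

Let $\Sigma$ be the union of the sets provided by Lemma~\ref{freeze} for the pairs $(c_{ji},e_i)$, together with the $e_i$. Put $D_{01}:=V+A[\Gamma_{01}]\Sigma$ and $D_i:=A[\Gamma_i]D_{01}$. These contain $V$ with finite index, so they are admissible. Let $f$ be a realization of $D$ as in Proposition~\ref{complete}. Its restriction to $V$ is $\Gamma$-equivariant, and the vectors $x_i:=f(e_i)$ satisfy the required relations. The resulting map on $E$ agrees with $f$ on $V+W$.
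\end{proof}

\begin{cor}\label{vanishing}
If $J$ is injective in the category of locally admissible representations of $\Gamma$, then $\Ext^i(Y,J)=0$ for all finitely presented $Y$ and all $i\ge1$.
\end{cor}
\begin{proof}
Consider an extension of $Y$ by $J$, and define $e_i$ and $v_j\in J$ as in the previous proof. The $v_j$ generate an admissible subrepresentation $V\subset J$, and our extension is the pushout of an extension $E$ of $Y$ by $V$. By Theorem~\ref{residual} there is a map $E\to\Omega$, injective on $V$, with $\Omega$ admissible. The inclusion $V\subset J$ extends to $\Omega$, and hence to $E$. So the pushout splits, which proves the case $i=1$.

Taking $Y=\cInd_{\Gamma_j}^\Gamma\rho$ with $\rho$ finite, we see from Baer's criterion that $J$ is injective over each of $\Gamma_0$, $\Gamma_1$, $\Gamma_{01}$. Now any $Y$ is $H_0$ of the diagram with all terms equal to $Y$. Lemma~\ref{tree} therefore gives a resolution of $Y$ of length one by compact inductions from these subgroups, and $\Ext^i(Y,J)=0$ for $i\ge2$.
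\end{proof}

\section{Links}

From now on $F\ne\Qp$. We put
$$K_0:=\GL_2(\oo),\quad \Pi:=\left(\begin{smallmatrix}0&1\\ \unif&0\end{smallmatrix}\right),\quad K_1:=\Pi K_0\Pi^{-1},\quad I:=K_0\cap K_1,$$
and let $G^0\subset\GL_2(F)$ be the subgroup of matrices with determinant in $\oo^\times$. Diagrams in this section refer to the amalgam $G^0=K_0*_IK_1$, and scalar matrices act trivially on all representations. Until Theorem~\ref{free} the coefficient field is $\Fpbar$.

A \emph{weight} is an irreducible smooth representation of $K_0$ or of $K_1$; we regard the group as part of the data. There are finitely many weights. A weight of $K_0$ is trivial on the first congruence subgroup, and stays irreducible on $\SL_2(\oo)$. Conjugation by $\Pi$ exchanges the roles of $K_0$ and $K_1$.

Let $\sigma$ be a weight of $K_0$, and put $Q:=\cInd_{K_0F^\times}^{\GL_2(F)}\sigma$. By \cite{bl}, the endomorphism ring of $Q$ is $\Fpbar[T]$, where $T$ is supported on the double coset of $\Pi$, and $Q/TQ\neq0$. The irreducible quotients of $Q/TQ$ are called \emph{supersingular}.

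\begin{thm}[Schraen \cite{schraen} for quadratic $F$, Wu \cite{wu} in general]\label{SW}
If $F\neq\Qp$, then no irreducible smooth supersingular $\Fpbar$-representation of $\GL_2(F)$ with a central character is finitely presented.
\end{thm}

The subspace $Q^0:=\cInd_{K_0}^{G^0}\sigma$ of $Q$ is stable under $T^2$.

\begin{lemma}\label{notfp}
The representation $Q^0/T^2Q^0$ of $G^0$ is non-zero, and none of its irreducible quotients is finitely presented.
\end{lemma}
\begin{proof}
Its induction from $G^0F^\times$ to $\GL_2(F)$ is $Q/T^2Q$, which is non-zero. Let $S$ be an irreducible quotient, and let $\pi$ be an irreducible quotient of the induction of $S$. Then $\pi$ is a quotient of $Q/T^2Q$. It is thus a quotient of $Q/TQ$ or of $TQ/T^2Q$, and so is supersingular. The restriction of $\pi$ to $G^0$ is the direct sum of one or both of $S$ and its conjugate by $\Pi$. If $S$ were finitely presented, then the kernel of $Q\to\pi$ would be finitely generated, even over $G^0$. This contradicts Theorem~\ref{SW}.
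\end{proof}

\begin{df}
Let $\sigma,\sigma_1,\dots,\sigma_m$ be weights. A \emph{link} from $\sigma$ to $(\sigma_1,\dots,\sigma_m)$ is a finite-dimensional diagram $D$, together with an equivariant embedding of each of these weights in $D_0$ or $D_1$ as appropriate, such that:
\begin{itemize}
\item[(a)] $\sigma$ is contained in $D_{01}$;
\item[(b)] for $i=0,1$, the sum in $D_i$ of $D_{01}$ and of those $\sigma_l$ which are weights of $K_i$ is direct;
\item[(c)] each $\sigma_l$ lies in the subrepresentation of $H_0(D)$ generated by $\sigma$.
\end{itemize}
We call $\sigma$ the \emph{input} and the $\sigma_l$ the \emph{outputs}.
\end{df}

\begin{lemma}\label{block}
Let $S$ be a representation of $G^0$ which is generated by a weight $\sigma\subset S$ and is not finitely presented. Let $v\in\sigma$, and let $c_1,\dots,c_r\in\Fpbar[G^0]$ annihilate $v$. Then there is a link $D$ from $\sigma$ to some weight, such that $c_1,\dots,c_r$ annihilate $v$ in $H_0(D)$.
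\end{lemma}
\begin{proof}
By symmetry we may assume that $\sigma$ is a weight of $K_0$. We read the subscripts of $K_j$ and $D_j$ modulo $2$. Put $W_0:=\sigma$ and $W_{j+1}:=\Fpbar[K_{j+1}]W_j$. These finite-dimensional spaces increase, and their union is $S$.

For $j\ge1$, let $Y_j$ be the universal representation of $G^0$ equipped with a $K_j$-equivariant map $W_j\to Y_j$ whose restriction to $W_{j-1}$ is $K_{j-1}$-equivariant. It is $H_0$ of a finite-dimensional diagram, so it is finitely presented. It is generated by $\sigma$. Restriction from $W_{j+1}$ to $W_j$ gives surjections $Y_j\to Y_{j+1}$. The inductive limit is $S$, because a linear map out of $S$ which is equivariant for $K_0$ and $K_1$ is equivariant for $G^0$. Since $S$ is not finitely presented, we can choose $j$ such that $Y_j\to Y_{j+1}$ is not injective, and so large that the $c_l$ annihilate $v$ in $Y_j$.

Let $\widetilde W$ be the quotient of $\Fpbar[K_{j+1}]\otimes_{\Fpbar[I]}W_j$ by the subrepresentation generated by the elements $h\otimes w-1\otimes hw$, with $h\in K_{j+1}$ and $w\in W_{j-1}$. Let $B$ be the kernel of the natural surjection $\widetilde W\to W_{j+1}$. The composite $W_j\to\widetilde W\to W_{j+1}$ is the inclusion. Hence
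$$D_{01}:=W_j,\qquad D_j:=W_j,\qquad D_{j+1}:=\widetilde W$$
is a diagram, and $B\cap D_{01}=0$. Comparing universal properties shows that $H_0(D)=Y_j$, and that $Y_{j+1}$ is the quotient of $Y_j$ by the subrepresentation generated by $B$. Thus $B\ne0$. Since $\sigma\subset W_{j-1}$, it is a $K_0$-subrepresentation of $D_0$ contained in $D_{01}$. We may take any irreducible subrepresentation of $B$ as the output.
\end{proof}

Condition (b) allows us to prescribe the outputs of a link freely.

\begin{lemma}\label{glue}
Let $D$ be a diagram. Let $B$ and $C$ be subrepresentations of $D_i$ such that the sum $D_{01}+B+C$ is direct. Let $f:B\to D_i$ be a $K_i$-equivariant map with values in $D_{01}$. Then $D_{01}\oplus C$ injects into $D_i/(1-f)B$.

In particular, replacing $D_i$ by $D_i/(1-f)B$ gives a diagram $D^f$. The representation $H_0(D^f)$ is the quotient of $H_0(D)$ by the relations $b=f(b)$, $b\in B$.
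\end{lemma}
\begin{proof}
The component of $b-f(b)$ in $B$ is $b$. This proves the first assertion, and the rest follows from the definitions.
\end{proof}

We use this lemma in two ways.

\emph{Composition.} Let $D$ be a link from $\sigma$ to $(\sigma_1,\dots,\sigma_m)$, and let $D'$ be a link with input $\sigma_1$. Apply Lemma~\ref{glue} to $D\oplus D'$, with $f$ identifying the output $\sigma_1$ of $D$ with the input of $D'$. The result is a link from $\sigma$, whose outputs are those of $D'$ together with $\sigma_2,\dots,\sigma_m$. Relations which hold in $H_0(D)$ continue to hold.

\emph{Closing.} Let $D$ be a link from a weight $\sigma$ of $K_0$ to $m$ copies of $\sigma$. For $w\in\sigma$, write $w_l$ for the corresponding vector in the $l$-th output. Fix a non-zero $v\in\sigma$. Since $G^0=\SL_2(F)K_0$ and $\sigma$ is irreducible over $\SL_2(\oo)$, condition (c) provides $a_l\in\Fpbar[\SL_2(F)]$ with $a_lv=v_l$ in $H_0(D)$.

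Now let $\cM$ be any vector space with endomorphisms $X_1,\dots,X_m$. Apply Lemma~\ref{glue} to $D\otimes\cM$, with $f(w_l\otimes x):=w\otimes X_lx$, and put
$$\Theta(\cM):=H_0\big((D\otimes\cM)^f\big).$$
By Lemma~\ref{tree}, the map $x\mapsto v\otimes x$ embeds $\cM$ in $\Theta(\cM)$. By construction,
\stepcounter{subsection}
\begin{equation}\tag{\thesubsection}\label{loop}
a_l(v\otimes x)=v\otimes X_lx\qquad\text{for all }x\in\cM .
\end{equation}

\begin{prop}\label{branch}
There is a weight $\sigma$ of $K_0$ which has, for every $m\geq1$, a link to $m$ copies of itself.
\end{prop}
\begin{proof}
For a weight $\sigma$, let $L(\sigma)$ be the set of weights $\sigma'$ for which there is a link from $\sigma$ to $\sigma'$. It is non-empty by Lemmas~\ref{notfp} and~\ref{block}. By composition, $\sigma'\in L(\sigma)$ implies $L(\sigma')\subset L(\sigma)$. Choose $\sigma_0$ with $L(\sigma_0)$ minimal, and choose $\sigma\in L(\sigma_0)$. Then $L(\sigma')=L(\sigma_0)$ for every $\sigma'\in L(\sigma_0)$. Consequently:
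\begin{itemize}
\item[$(*)$] every weight in $L(\sigma)$ has a link to $\sigma$.
\end{itemize}
By symmetry we may assume that $\sigma$ is a weight of $K_0$.

Fix a non-zero $v\in\sigma$, and choose $c\in\Fpbar[G^0]$ with $cv=T^2v$ in $Q^0$. Apply Lemma~\ref{block} to an irreducible quotient of $Q^0/T^2Q^0$, and compose with a link provided by $(*)$. We obtain a link $D$ from $\sigma$ to $\sigma$ with $cv=0$ in $H_0(D)$.

For $\lambda\in\{0,1\}$, close this link with $\cM=\Fpbar$ and $X_1=\lambda$. We get a representation containing $\sigma$ in which $cv=0$ and $a_1v=\lambda v$. Let $S_\lambda$ be an irreducible quotient of the subrepresentation generated by $v$. It is a quotient of $Q^0/T^2Q^0$, so by Lemma~\ref{notfp} it is not finitely presented. Lemma~\ref{block} now gives a link $D^\lambda$ from $\sigma$ to some weight $\sigma^\lambda$, with $a_1v=\lambda v$ in $H_0(D^\lambda)$.

Embed $\sigma$ diagonally in $D^0\oplus D^1$. Since $a_1(v,v)=(0,v)$, the subrepresentation of $H_0(D^0)\oplus H_0(D^1)$ generated by the diagonal contains both inputs, and hence both outputs. So $D^0\oplus D^1$ is a link from $\sigma$ to $(\sigma^0,\sigma^1)$. Composing twice with links provided by $(*)$, we get a link from $\sigma$ to $(\sigma,\sigma)$. Repeated composition of this link with itself completes the proof.
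\end{proof}

Let $K^1$ denote the first congruence subgroup of $\SL_2(\oo)$.

\begin{thm}\label{free}
Let $m\ge1$, and let $k$ be a finite field containing a certain finite field that depends only on $F$ and $m$. There are elements $a_1,\dots,a_m\in k[\SL_2(F)]$, and an exact $k$-linear functor $\Theta$ from modules over the free algebra $k\langle X_1,\dots,X_m\rangle$ to smooth $k$-representations of $\SL_2(F)/\{\pm1\}$, with the following properties.
\begin{itemize}
\item[(i)] There is a natural embedding $\cM\hookrightarrow\Theta(\cM)^{K^1}$, under which $X_l$ acts as $a_l$.
\item[(ii)] $\Theta(\cM)$ is naturally a quotient of $Y\otimes_k\cM$, for a representation $Y$ independent of $\cM$.
\item[(iii)] If $\cM$ is finite, then $\Theta(\cM)$ has an admissible quotient into which $\cM$ injects.
\end{itemize}
\end{thm}
\begin{proof}
Take the link $D$ of Proposition~\ref{branch}, and choose $v$ and the $a_l$ as above. These data involve finitely many elements of $\Fpbar$, so they are defined over a finite field. The identities $a_lv=v_l$ hold over that field, since $H_0$ commutes with extension of scalars. We form $\Theta$ over $k$ and restrict to $\SL_2(F)$.

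The map $1-f$ is injective and natural in $\cM$, so $\cM\mapsto(D\otimes\cM)^f$ is exact. Hence $\Theta$ is exact by Lemma~\ref{tree}. Part~(i) is \eqref{loop}, and (ii) holds with $Y=H_0(D)$. Part~(iii) follows from Proposition~\ref{complete}, since the image of $\SL_2(F)$ in $\PGL_2(F)$ is open.
\end{proof}

\section{Main results}

We return to the group $G$ of the introduction, with $\zeta=1$. We work over a finite field $k$ large enough for Theorem~\ref{free}; general $A$ is treated at the end.

Fix a Chevalley model of $G$ over $\oo$. Let $P=MN$ be a standard parabolic subgroup, with opposite $\Pbar=M\Nbar$, and let $Z_M$ be the centre of $M$. Fix $z\in Z_M$ with $\val\beta(z)>0$ for every root $\beta$ in $N$. Let $U$ be a principal congruence subgroup of $G$, with Iwahori decomposition $U=\Nbar_0M_0N_0$. The monoid $M^+:=\{g\in M: gN_0g^{-1}\subset N_0\}$ acts on $V^{N_0}$, for any smooth representation $V$, by the Hecke action \cite[\S3.1]{em1}
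$$g\cdot v:=\sum_{u\in N_0/gN_0g^{-1}}ugv .$$
For any $g\in M$ we have $z^sg\in M^+$ when $s$ is large. The following facts are well known, cf.\ \cite{em1}.

\begin{lemma}\label{hecke}
\begin{itemize}
\item[(i)] For a smooth representation $X$ of $M$ there is a natural $M^+$-equivariant embedding $X\hookrightarrow(\Ind_{\Pbar}^GX)^{N_0}$. It takes $X^{M_0}$ into the $U$-invariants.
\item[(ii)] $V^U$ is stable under the Hecke action of $z$.
\item[(iii)] The action of $M^+$ on $V_z:=\{v\in V^{N_0}:z\cdot v=v\}$ extends to a smooth action of $M$. If $V$ is admissible, then so is $V_z$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), send $x$ to the function $\phi_x$ supported on $\Pbar N_0=\Pbar U$ with $\phi_x(\bar pu)=\bar px$ for $\bar p\in\Pbar$, $u\in N_0$. For $g\in M^+$, the translates $ug\phi_x$ have disjoint supports covering $\Pbar N_0$, and their sum is $\phi_{gx}$. If $x$ is fixed by $M_0$, the same formula holds for $u\in U$, so $\phi_x$ is fixed by $U$.

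Suppose that $v$ is fixed by $U\cap z^{-j}Uz^j=(z^{-j}\Nbar_0z^j)M_0N_0$. Then $z^jv$ is fixed by $U\cap z^jUz^{-j}$. The cosets of this group in $U$ are represented by $N_0/z^jN_0z^{-j}$, so $z^j\cdot v\in V^U$. Taking $j=1$ gives (ii). Taking $j$ large shows that $V_z^{M_0}\subset V^U$.

In (iii) we let $g\in M$ act as $z^sg$ for large $s$. If $V$ is admissible, then $V_z$ has finite invariants under the open pro-$p$ group $M_0$. As in the proof of Proposition~\ref{complete}, it embeds in a finite sum of copies of the space of locally constant functions on $M_0$, and so is admissible.
\end{proof}

Let $y$ be the canonical generator of $\cInd_{UZ}^Gk$. For a finite subset $\cR\subset k[M^+]$, let $Y(\cR)$ be the quotient of $\cInd_{UZ}^Gk$ by the relations $r\cdot y=0$, $r\in\cR$. It is finitely presented, and
$$\Hom_G(Y(\cR),V)=\{v\in V^U: r\cdot v=0\text{ for all }r\in\cR\}.$$

Our Levi subgroups will be attached to one simple root, or to two orthogonal simple roots. Let $\varphi_i:\SL_2(F)\to M$ be the corresponding root homomorphisms; their images commute. The subgroup $M':=Z_M\prod_i\varphi_i(\SL_2(F))$ is open of finite index in $M$. The kernel of the map $Z_M\times\prod_i\SL_2(F)\to M'$ is finite and central. We take $U$ so small that $M_0$ is contained in the product of the $\varphi_i(K^1)$ and the maximal compact subgroup of $Z_M$.

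If $X$ is a smooth representation of $M'$, we put
$$\mathcal I(X):=\Ind_{\Pbar}^G\Ind_{M'}^MX .$$
The functor $\mathcal I$ is exact and preserves admissibility \cite[\S4.1]{em1}. By Lemma~\ref{hecke}(i) there is a natural embedding $X\hookrightarrow\mathcal I(X)^{N_0}$, which is equivariant for $M'\cap M^+$ and takes $X^{M_0}$ into $\mathcal I(X)^U$.

\begin{thm}\label{ranktwo}
Suppose that $G$ has semisimple rank at least two. There are a finitely presented representation $E'$ and a vector $u\in E'$ such that:
\begin{itemize}
\item[(i)] every map from $E'$ to a locally admissible representation annihilates $u$;
\item[(ii)] $k[G]u$ has a non-zero admissible quotient. In particular $u\neq0$.
\end{itemize}
\end{thm}
\begin{proof}
Let $M$ be attached to one simple root, so that $N\ne1$. Take $a_1,a_2$ and $\Theta$ from Theorem~\ref{free} with $m=2$. Choose $s$ such that $c_l:=z^s\varphi_1(a_l)$ lies in $k[M^+]$ for $l=1,2$. Put
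$$\cR:=\{(z-1)c_1-1,\ (z-1)c_2-1\},\qquad E':=Y(\cR),\qquad u:=(c_2-c_1)\cdot y .$$
Note that $(z-1)\cdot u=0$.

(i) Let $v$ be the image of $y$ in a locally admissible representation. By Lemma~\ref{hecke}(ii), the ideal of polynomials in $z$ which annihilate $v$ has a non-zero generator $g$. If $g=(z-1)h$, then, since $z$ is central in $M$,
$$h\cdot v=h(z-1)c_1\cdot v=c_1g\cdot v=0,$$
which is impossible. Thus $g(1)\ne0$. The image of $u$ is annihilated both by $g$ and by $z-1$, so it is zero.

(ii) Choose a root $\beta$ in $N$ and put $e:=\val\beta(z)>0$. Let $R$ be the localization of $k[t]$ at the ideal $(t-1)$, and put $\theta:=t^{-se}(t^e-1)^{-1}\in k(t)$. On the $R$-module $\cM:=k(t)\oplus k(t)/R$ consider the $R$-linear operators
$$X_1(x,x'):=(\theta x,\,0),\qquad X_2(x,x'):=(\theta x,\ \theta x \bmod R).$$
By functoriality, $t$ acts on $\Theta(\cM)$ as an automorphism commuting with $\SL_2(F)$. We let $\xi\in Z_M$ act as $t^{\val\beta(\xi)}$. This makes $\Theta(\cM)$ a smooth representation of $M'$, on which $Z$ acts trivially and $z$ acts as $t^e$.

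The vector $x_0:=(1,0)\in\cM$ is fixed by $M_0$. By Theorem~\ref{free}(i),
$$(z-1)c_1x_0=(1,0)=x_0,\qquad (z-1)c_2x_0=(1,\ 1\bmod R)=x_0 .$$
So there is a map $E'\to\mathcal I(\Theta(\cM))$ sending $y$ to $x_0$. It sends $u$ to
$$x_1:=(c_2-c_1)x_0=\big(0,\ (t^e-1)^{-1}\bmod R\big)\neq0 .$$
The submodule $Rx_1$ is annihilated by $X_1$ and $X_2$. By exactness, $k[G]u$ maps into the subrepresentation $\mathcal I(\Theta(Rx_1))$.

Now $\cM':=Rx_1/(t-1)Rx_1$ is one-dimensional and is spanned by the image of $x_1$. Theorem~\ref{free}(iii) gives an admissible quotient $\Omega$ of $\Theta(\cM')$ in which this vector is non-zero. As $Z_M$ acts trivially on $\Theta(\cM')$, this is a quotient as a representation of $M'$. The resulting map $k[G]u\to\mathcal I(\Omega)$ is non-zero on $u$, and its target is admissible.
\end{proof}

\begin{cor}\label{noneff}
Suppose that $G$ has semisimple rank at least two. There is an exact sequence $0\to V\to E\to Y\to0$, with $V$ irreducible admissible and $Y$ finitely presented, such that every map from $E$ to a locally admissible representation annihilates $V$.
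\end{cor}
\begin{proof}
The cyclic representation $k[G]u$ has an irreducible admissible quotient $V$. Let $E$ be the quotient of $E'$ by the kernel of $k[G]u\to V$, and put $Y:=E'/k[G]u$.
\end{proof}

Thus Proposition~\ref{complete} has no analogue in higher rank, even for finite diagrams which are known to lie in a smooth representation. To state this, let $G_\tau$ run over the stabilizers of the faces of a chamber in the reduced building which has the standard hyperspecial point as a vertex. These groups are compact modulo $Z$, and they generate $G$.

\begin{cor}\label{diagrams}
Suppose that $G$ has semisimple rank at least two. There is a finite subset $\Sigma\subset E'$ such that the finite representations $D_\tau:=k[G_\tau]\Sigma$ do not admit equivariant embeddings, agreeing on $\Sigma$, into any locally admissible representation of $G$.
\end{cor}
\begin{proof}
The Hecke actions of $c_2-c_1$ and of the elements of $\cR$ on $N_0$-invariant vectors are given by fixed elements of $k[G]$. Let $\Sigma$ be the union of the sets provided by Lemma~\ref{freeze} for these elements and the vector $y$. Suppose that embeddings as in the statement exist, and let $f$ be their common restriction to $\Sigma$. Then $f(y)$ is fixed by $U$ and is annihilated by $\cR$. It therefore defines a map on $E'$, and this map sends $u$ to $f(u)\ne0$. This contradicts Theorem~\ref{ranktwo}(i).
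\end{proof}

Now suppose that $G$ has semisimple rank at least three. A Dynkin diagram with three or more nodes has two which are not joined, and we let $M$ be attached to such a pair of simple roots. Take $a_1,\dots,a_m$ and $\Theta$ from Theorem~\ref{free}. To lighten notation, write $a_l$ for $\varphi_1(a_l)$ and $b_l$ for $\varphi_2(a_l)$. Every $a_l$ commutes with every $b_{l'}$.

Given an algebra $\cB=k\langle X_1,\dots,X_m\rangle/(R_1,\dots,R_r)$, put $Y_\cB:=Y(\cR)$, where $\cR$ consists of the elements
$$z-1,\qquad z^s(a_l-b_l)\quad(1\le l\le m),\qquad z^sR_j(a_1,\dots,a_m)\quad(1\le j\le r),$$
and $s$ is so large that they lie in $k[M^+]$.

\begin{thm}\label{universal}
\begin{itemize}
\item[(i)] $Y_\cB\neq0$ if and only if $\cB\ne0$.
\item[(ii)] $Y_\cB$ has a non-zero admissible quotient if and only if $\cB$ has a non-zero finite-dimensional module.
\end{itemize}
\end{thm}
\begin{proof}
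Let $Y_\cB\to V$ be a non-zero map, and let $v\ne0$ be the image of $y$. Then $v$ lies in the representation $V_z$ of $M$ from Lemma~\ref{hecke}(iii), and there it satisfies $a_lv=b_lv$ and $R_j(a)v=0$. For a word $w$ in the $X_l$, let $w^*$ be the reversed word. Induction on the length gives $w(a)v=w^*(b)v$. Hence
$$R_j(a)\,w(a)v=R_j(a)\,w^*(b)v=w^*(b)\,R_j(a)v=0 .$$
So the span $\mathcal N$ of the vectors $w(a)v$ is a non-zero $\cB$-module.

The expression $w(a)v$ shows that $\mathcal N$ is fixed by the intersections of $M_0$ with $Z_M$ and with $\varphi_2(\SL_2(F))$. The expression $w^*(b)v$ shows that it is fixed by the intersection of $M_0$ with $\varphi_1(\SL_2(F))$. These three groups generate an open subgroup of $M$. If $V$ is admissible, then so is $V_z$, and $\mathcal N$ is finite-dimensional. This proves both ``only if'' statements.

For the converses it suffices to find a representation $X$ of $(\SL_2(F)/\{\pm1\})^2$, admissible in case~(ii), and a non-zero vector $x\in X$ fixed by $K^1\times K^1$ with $a_lx=b_lx$ and $R_j(a)x=0$. Indeed, we then let $Z_M$ act trivially on $X$, and $x$ defines a non-zero map $Y_\cB\to\mathcal I(X)$.

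Suppose that $\cB\ne0$. Form $\Theta(\cB)$, with $X_l$ acting on $\cB$ by left multiplication. Right multiplication by $X_l$ induces an endomorphism of the representation $\Theta(\cB)$. We use these endomorphisms to form $X:=\Theta(\Theta(\cB))$. By functoriality it carries two commuting actions of $\SL_2(F)/\{\pm1\}$, which are smooth by Theorem~\ref{free}(ii). By Theorem~\ref{free}(i) we have $\cB\subset X^{K^1\times K^1}$, and on this subspace $a_l$ and $b_l$ act by left and right multiplication by $X_l$. We take $x:=1\in\cB$.

Suppose that $\cM$ is a non-zero finite-dimensional $\cB$-module, and let $X_l$ act on the dual space $\cM^*$ by its transpose. Theorem~\ref{free}(iii) gives admissible representations $\Omega\supset\cM$ and $\Omega'\supset\cM^*$. We take $X:=\Omega\otimes\Omega'$, and let $x\in\cM\otimes\cM^*$ correspond to the identity of $\cM$.
\end{proof}

\begin{cor}\label{noquot}
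If $G$ has semisimple rank at least three, then it has a non-zero finitely presented representation with no non-zero map to a locally admissible representation.
\end{cor}
\begin{proof}
Let $\cB$ have generators $X_1,\dots,X_4$ and relations
$$X_1X_2=1,\qquad X_3X_2=0,\qquad X_3X_4=1 .$$
On a space with basis $e_0,e_1,\dots$ these are satisfied by the maps $X_2e_i=e_{2i}$ and $X_4e_i=e_{2i+1}$, with $X_1$ and $X_3$ the evident left inverses. So $\cB\neq0$. On a finite-dimensional module $X_2$ is invertible, so $X_3=0$ and the module is zero. Thus $Y_\cB$ is as required, since the image of a finitely generated representation in a locally admissible one is admissible.
\end{proof}

\begin{cor}\label{undecidable}
If $G$ has semisimple rank at least three, then for suitable $m$ there is no algorithm which decides whether $Y(\cR)=0$, for $\cR$ given as a list of polynomials in the fixed elements $z$, $a_l$, $b_l$.
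\end{cor}
\begin{proof}
By the theorem of Novikov and Boone \cite[Ch.~12]{rotman}, there is a finitely presented group $\Delta$ with unsolvable word problem. For a word $w$ in its generators, let $\cB_w$ be obtained from $k[\Delta]$ by adjoining two generators $X$, $X'$ and the relation $X(w-1)X'=1$. The number of generators of $\cB_w$ is independent of $w$.

If $w=1$ in $\Delta$, then $\cB_w=0$. Otherwise $w-1$ has infinite rank on a countably infinite direct sum of copies of $k[\Delta]$. Operators $X$, $X'$ satisfying the relation then exist on this space, so $\cB_w\ne0$. The presentation of $Y_{\cB_w}$ can be written down mechanically from $w$, with $s$ a fixed multiple of the largest degree of a relation. The claim follows from Theorem~\ref{universal}(i).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
In semisimple rank one, (ii) and (iii) of Theorem~\ref{A} follow from Theorem~\ref{residual} with $V=0$ and from Corollary~\ref{vanishing}.

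For the remaining statements, choose $k$ to contain the residue field of $A$, and regard representations over $k$ as representations over $A$. Finite presentation and admissibility are preserved. An $A$-linear map from such a representation to $V'$ factors through a $k$-linear map to $\Hom_A(k,V')$, and the latter is locally admissible if $V'$ is. So Theorem~\ref{ranktwo}(i) and the vanishing statements of Corollaries~\ref{noneff} and~\ref{noquot} hold for $A$-linear maps. This proves Theorem~\ref{B}, and shows that (ii) fails in semisimple rank at least two.

Finally, take the sequence of Corollary~\ref{noneff}, and let $V\hookrightarrow J$ be any embedding in a locally admissible representation. It does not extend to $E$, so the class of the sequence has non-zero image in $\Ext^1(Y,J)$. Hence (iii) fails as well.
\end{proof}

\begin{remark}
The central character cannot be dropped from the positive half of Theorem~\ref{A}. The proof of Theorem~\ref{ranktwo} applies to $\GL_2(F)$ with no condition on the centre, taking $M=G$ and $z=\unif$, and letting $\xi\in Z$ act as $t^{\val\xi}$. Emerton's conjecture holds in that setting by \cite{ep}, so the failure of (iii) is compatible with the conjecture. We do not know whether Theorem~\ref{B} holds for $\GL_3(F)$. Our negative results rest on Theorem~\ref{SW}, and so say nothing about split groups over $\Qp$.
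\end{remark}

\end{document}
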